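\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pGr}{\mathrm{pGr}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{\bf Short Proofs for Distance Optimization\\ in the Projection Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Friedman, Ho\c{s}ten and Rosana proved that the Euclidean distance (ED)
discriminant of the Grassmannian of projection matrices consists of the
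complex symmetric matrices with a repeated eigenvalue. We give a short proof
that needs no normal forms and no Jordan chains: a critical point that splits
an eigenvalue can be rotated, and every other critical point is determined by
a factor of the characteristic polynomial. We also shorten their proofs that
the Grassmann distance (GD) degree is finite for $2$-planes, and of the degree
formulae for products of Grassmannians. An example shows that finiteness fails
for $3$-planes.
\end{abstract}

\section{Introduction}

Fix integers $1\le k\le n-1$. Encoding each $k$-plane in $\RR^n$ by its
orthogonal projector and complexifying leads to the \emph{projection
Grassmannian} \cite{DFRS},
\[
 \pGr(k,n)=\{P\in \mathrm{Sym}^2\CC^n \,:\, P^2=P,\ \tr(P)=k\}.
\]
A \emph{model} is an irreducible subvariety $\M\subseteq\pGr(k,n)$ in which the
real points are Zariski dense. All points of $\M$ have the same norm, so the
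one nearest to a data matrix $Q$ solves
\begin{equation}\label{eq:opt}
 \textrm{maximize}\quad \tr(PQ)\quad\textrm{subject to}\quad P\in\M(\RR).
\end{equation}
For $Q\in\mathrm{Sym}^2\CC^n$, a \emph{critical point} of \eqref{eq:opt} is a
smooth complex point $P\in\M$ with $\tr(VQ)=0$ for all $V\in T_P\M$. Their
number for generic $Q$ is the \emph{ED degree} of $\M$ \cite{DHOST}.

The ED degree of $\pGr(k,n)$ itself is $\binom nk$ \cite{FH,LLY}. Lai, Lim and
Ye \cite[Section 3]{LLY} noted that real data with a repeated eigenvalue have
infinitely many critical points. Complex data are more delicate, since they
need not be diagonalizable. They are covered by the first main result of
Friedman, Ho\c{s}ten and Rosana, whose proof we set out to simplify.

\begin{theorem}[{\cite[Theorems 1.1 and 3.3]{FHR}}]\label{thm:disc}
Let $\M=\pGr(k,n)$ and $Q\in\mathrm{Sym}^2\CC^n$. There are exactly $\binom nk$
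critical points of \eqref{eq:opt} if and only if $Q$ has $n$ distinct
eigenvalues, and in that case they are reduced. Hence the ED discriminant of
$\pGr(k,n)$ is the set of matrices with a repeated eigenvalue.
\end{theorem}

The proof in \cite{FHR} counts critical points for every Jordan type. It sorts
Jordan chains into the image and kernel of $P$, invokes the orthogonal normal
form of a complex symmetric matrix \cite[Chapter XI]{Gan}, and deforms a chain
while tracking its Gram matrix. We replace these steps by a single rotation,
built from two eigenvectors.

The same paper studies data lying in $\pGr(k,n)$. Here one discards the
\emph{cut locus}
\[
 \mathrm{cut}(Q)=\{P\in\pGr(k,n)\,:\,\rank(QP)<k\}.
\]
The \emph{GD degree} of $\M$ counts the critical points outside
$\mathrm{cut}(Q)$ for generic $Q\in\pGr(k,n)$. This invariant goes back to
\cite{FRS}, and its analogue for geodesic distance to \cite{LR}. We give short
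proofs of the next two theorems of \cite{FHR} as well.

\begin{theorem}[{\cite[Theorem 1.2]{FHR}}]\label{thm:finite}
If $k=2$, then the GD degree of any model is finite.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{FHR}}]\label{thm:prod}
Let $j+\ell=k\le n/2$, $0\le j\le r$, $0\le \ell\le s\le r$ and $r+s\le n$. The
block diagonal model $\pGr(j,r)\times\pGr(\ell,s)\subseteq\pGr(k,n)$ has ED
degree $\binom rj\binom s\ell$ and GD degree
\[
 \begin{cases}
  \binom{\min\{s,k\}}{\ell} & \textrm{if } n=r+s,\\[2pt]
  \binom{\min\{r,k\}}{j}\binom{\min\{s,k\}}{\ell}
     & \textrm{if } n>r+s \textrm{ and } r\le n-k,\\[2pt]
  \binom{n-r}{\ell}\binom{s}{\ell} & \textrm{if } n>r+s \textrm{ and } r>n-k.
 \end{cases}
\]
For generic real data, the points counted by either degree are real.
\end{theorem}

Finiteness for general $k$ is left open in \cite{FHR}. We show that the
hypothesis $k=2$ cannot be dropped. We know of no earlier example of this kind.

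\begin{theorem}\label{thm:infinite}
There is a smooth model in $\pGr(3,6)$ whose GD degree is infinite.
\end{theorem}

Section~\ref{sec:disc} contains the whole proof of Theorem~\ref{thm:disc}.
Sections~\ref{sec:finite}, \ref{sec:prod} and~\ref{sec:slag} prove the other
three theorems in order, and can be read independently of one another. No
result of \cite{FHR} is assumed, and borrowed ideas are credited where they
appear. We do not revisit the matroid and Schubert varieties treated there.

\section{The ED Discriminant}\label{sec:disc}

In this section $\M=\pGr(k,n)$, and $Q$ is any complex symmetric matrix. We
start with the known description of the critical points
\cite[Proposition 3.2]{FHR}.

\begin{lemma}\label{lem:commute}
A point $P\in\pGr(k,n)$ is critical for $Q$ if and only if $PQ=QP$.
\end{lemma}

\begin{proof}
For skew-symmetric $K$, the curve $e^{tK}Pe^{-tK}$ lies in $\pGr(k,n)$ and has
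velocity $[K,P]$ at $t=0$. Every tangent vector $V$ arises in this way. Indeed,
differentiating $P^2=P$ gives $V=PV+VP$, hence $PVP=0$ and
\begin{equation}\label{eq:tangent}
 V=[[V,P],P].
\end{equation}
Now $\tr([K,P]\,Q)=\tr(K\,[P,Q])$. As $[P,Q]$ is skew-symmetric, this vanishes
for all skew-symmetric $K$ exactly when $[P,Q]=0$.
\end{proof}

Thus $Q$ preserves both summands of $\CC^n=\im P\oplus\ker P$ when $P$ is
critical. The next lemma is the key step.

\begin{lemma}\label{lem:rotate}
If $P$ is critical, and the restrictions of $Q$ to $\im P$ and $\ker P$ share
an eigenvalue $\lambda$, then there are infinitely many critical points.
\end{lemma}

\begin{proof}
Choose $\lambda$-eigenvectors $u\in\im P$ and $v\in\ker P$, and put
$K=uv^\top-vu^\top$. Since $Q$ is symmetric, $QK=\lambda K=KQ$. So every point
of the curve $e^{tK}Pe^{-tK}$ in $\pGr(k,n)$ commutes with $Q$. The curve is
not constant, because $[K,P]=-(uv^\top+vu^\top)\neq0$.
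\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Suppose that $Q$ has distinct eigenvalues. In an eigenbasis of $Q$, the
matrices commuting with $Q$ are the diagonal ones, and $\binom nk$ of these are
idempotents of trace $k$. By interpolation they are polynomials in $Q$, hence
symmetric. They are reduced solutions: a tangent vector $V$ at $P$ that
satisfies the linearized equation $[V,Q]=0$ also commutes with $P$, so $V=0$
by \eqref{eq:tangent}.

Now suppose that $Q$ has a repeated eigenvalue and finitely many critical
points. For a critical point $P$, let $f$ be the characteristic polynomial of
$Q$ on $\im P$. Then $f(Q)$ vanishes on $\im P$, and it is invertible on
$\ker P$ by Lemma~\ref{lem:rotate}. Therefore $\im P=\ker f(Q)$. A symmetric
projection is determined by its image, so $P$ is determined by $f$. But $f$ is
a monic divisor of degree $k$ of $\det(z\,\Id_n-Q)$. This polynomial has a
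repeated root and $0<k<n$, so it has fewer than $\binom nk$ such divisors.
\end{proof}

\begin{remark}
The argument also gives the exact count whenever it is finite. Each coprime
factorization $\det(z\,\Id_n-Q)=fg$ with $\deg f=k$ does occur, since the
projection onto $\ker f(Q)$ along $\ker g(Q)$ is a polynomial in $Q$. So the
count is the coefficient of $x^k$ in $\prod_i(1+x^{m_i})$, where the $m_i$ are
the algebraic multiplicities of the eigenvalues.
\end{remark}

Lemma~\ref{lem:rotate} has classical relatives. The matrix $uv^\top$ is the
usual rank one witness that a Sylvester equation is singular; see \cite{BR} for
background. The lemma is also a symmetric counterpart of Zem\'anek's theorem
that an isolated idempotent of a Banach algebra is central \cite{Zem}. Its use
here is that $u$ and $v$ may be isotropic and may belong to Jordan blocks of
any size.

\section{Finiteness of the GD Degree}\label{sec:finite}

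We now take data in $G=\pGr(k,n)$. This variety is smooth and irreducible,
since $\mathrm{SO}(n,\CC)$ acts transitively on it by conjugation. For a model
$\M$, consider the locally closed set
\[
 \X=\{(P,Q)\in\M_{\rm reg}\times G\,:\,
   P \textrm{ is critical for } Q \textrm{ on } \M,\ \rank(QP)=k\}.
\]
The GD degree is the size of a generic fiber of the second projection
$\pi:\X\to G$. Let $\X_1\subseteq\X$ be the locus where $\tr(PQ)=1$.

Two steps below come from \cite{FHR}: the exclusion of $\X_1$, and the use of
the Cayley--Hamilton theorem. That paper fixes $Q$, and needs an analysis of
the tangent spaces to the hypersurface of critical values in order to control
an off-diagonal block of $P$. We fix $P$ instead. The condition on the
off-diagonal block of $Q$ is then linear, and a dimension count as in
\cite[Theorem 4.1]{DHOST} suffices.

\begin{lemma}\label{lem:level}
If $k\ne1$, then $\pi(\X_1)$ is not dense in $G$.
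\end{lemma}

\begin{proof}
Otherwise, by generic smoothness, there is a smooth point $(P,Q)$ of $\X_1$
such that every $V\in T_QG$ lifts to a tangent vector $(U,V)$ of $\X_1$.
Differentiating $\tr(PQ)=1$ gives $\tr(UQ)+\tr(PV)=0$, and the first term
vanishes because $U\in T_P\M$. So $Q$ is critical on $G$ for the data $P$, and
$PQ=QP$ by Lemma~\ref{lem:commute}. Since this product has rank $k$, we get
$\im P=\im Q$. Thus $P=Q$ and $\tr(PQ)=k\neq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:level}, it is enough to show $\dim(\X\setminus\X_1)\le\dim G$.
Fix $P\in\M_{\rm reg}$, and choose orthonormal coordinates with
$P=\Id_2\oplus0_{n-2}$. For $(P,Q)\in\X\setminus\X_1$, write
\[
 Q=\begin{bmatrix}S&B^\top\\ B&D\end{bmatrix},
 \qquad S\in\mathrm{Sym}^2\CC^2,\quad B\in\CC^{(n-2)\times2}.
\]
The tangent vectors to $G$ at $P$ are the matrices
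$\left[\begin{smallmatrix}0&H^\top\\ H&0\end{smallmatrix}\right]$, and they
pair with $Q$ to give $2\tr(H^\top B)$. Criticality therefore confines $B$ to a
linear space of dimension $\dim G-\dim\M$.

We claim that $B$ leaves only finitely many choices for $Q$. Put $W=2S-\Id_2$.
From $Q^2=Q$ we get $W^2=\Id_2-4B^\top B$, so $B$ determines the eigenvalues of
$W$ up to sign. These in turn determine $W$, because
\[
 \tr(W)\,W=W^2+\det(W)\,\Id_2\qquad\textrm{and}\qquad
 \tr(W)=2\tr(PQ)-2\ne0.
\]
Finally, $\rank(QP)=2$ gives $\im(QP)=\im Q$, so $\rank(PQP)=\rank(PQ)=2$.
Hence $S$ is invertible, and $\rank Q=2$ forces $D=BS^{-1}B^\top$. This proves
the claim. The fibers of $\X\setminus\X_1\to\M_{\rm reg}$ thus have dimension
at most $\dim G-\dim\M$, as required.
\end{proof}

\section{Products of Two Grassmannians}\label{sec:prod}

We keep the hypotheses of Theorem~\ref{thm:prod}. Points of the model have the
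form $P=P_1\oplus P_2\oplus0_m$, with blocks of sizes $r$, $s$ and $m=n-r-s$.
Let $Q_1,Q_2$ be the first two diagonal blocks of $Q$. By
Lemma~\ref{lem:commute}, $P$ is critical exactly when $P_i$ commutes with $Q_i$
for $i=1,2$. As in \cite[Section 5]{FHR}, we reduce the GD degree to a question
about linear independence in $\RR^k$. We then settle that question for all
critical points at once, with one Cauchy matrix.

Write a real $Q\in\pGr(k,n)$ as $ZZ^\top$ with $Z^\top Z=\Id_k$, and split $Z$
into row blocks $Z_1,Z_2,Z_3$ of heights $r,s,m$. The matrices
$A=Z_1^\top Z_1$, $B=Z_2^\top Z_2$ and $C=Z_3^\top Z_3$ satisfy
\begin{equation}\label{eq:triple}
 A,B,C\succeq0,\quad A+B+C=\Id_k,\quad
 \rank A\le r,\quad \rank B\le s,\quad \rank C\le m.
\end{equation}
Conversely, every such triple factors in this way and yields a point $Q$.

Set $x_+=\max\{x,0\}$ and $\gamma=(k+r-n)_+$. The space $E=\ker(\Id_k-A)$ has
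dimension at least $\gamma$, since $\rank(B+C)\le n-r$. So $Q_1=Z_1Z_1^\top$
and $Q_2=Z_2Z_2^\top$ have characteristic polynomials
$z^{(r-k)_+}(z-1)^\gamma f_1$ and $z^{(s-k)_+}f_2$ for some $f_1,f_2\in\RR[z]$.
Call $Q$ \emph{regular} if $z(z-1)f_1$ and $zf_2$ are squarefree. This is a
Zariski open condition. For regular $Q$, an \emph{$A$-line} is an eigenline of
$A$ for a root of $f_1$, and a \emph{$B$-line} is an eigenline of $B$ for a
root of $f_2$. There are $\min\{r,k\}-\gamma$ of the former and $\min\{s,k\}$
of the latter.

\begin{lemma}\label{lem:lines}
For regular real $Q$, the critical points outside $\mathrm{cut}(Q)$ are real.
They are in bijection with the choices of $j-\gamma$ $A$-lines and $\ell$
$B$-lines that are jointly independent.
\end{lemma}

\begin{proof}
The image of a critical point $P$ is a direct sum of subspaces of eigenspaces
of $Q_1$ and $Q_2$. We have $P\notin\mathrm{cut}(Q)$ if and only if
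$Z^\top:\im P\to\CC^k$ is bijective. The map $Z^\top$ kills the kernels of
$Q_1$ and $Q_2$, and identifies their other eigenspaces with those of $A$ and
$B$. Injectivity therefore excludes the two kernels. Since
$0\preceq B\preceq\Id_k-A$, the space $E$ is orthogonal to all $B$-lines, as
well as to all $A$-lines. Surjectivity therefore requires the whole
$1$-eigenspace of $Q_1$. The remaining eigenspaces are real lines, of which $P$
selects $j-\gamma$ for $Q_1$ and $\ell$ for $Q_2$. Any such selection defines a
real critical point, and $Z^\top$ is bijective on its image exactly when the
corresponding lines in $E^\perp$ are independent.
\end{proof}

\begin{lemma}\label{lem:cauchy}
If $m\ge1$, there is a regular real $Q$ for which any $k-\gamma$ members of the
combined list of $A$-lines and $B$-lines are independent.
\end{lemma}

\begin{proof}
Let $d=k-\gamma=\min\{k,n-r\}$. Take $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$
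with distinct entries in $(0,1)$, and let $e\in\RR^d$ be the all-ones vector.
Put $t_0=1/(e^\top\Lambda^{-1}e)$. Choose $t=t_0$ if $s<k$, and $t=t_0/2$
otherwise. The matrices
\[
 A_0=\Id_d-\Lambda,\qquad B_0=\Lambda-t\,ee^\top,\qquad C_0=t\,ee^\top
\]
are positive semidefinite and sum to $\Id_d$. The rank of $B_0$ is $d-1$ if
$s<k$, and $d$ otherwise.

We use the standard formula for the eigenvectors of a rank one update
\cite{BNS}. If $B_0w=\mu w$ with $w\neq 0$, then
$(\lambda_i-\mu)w_i=t\,e^\top w$ for all $i$. Here $e^\top w\ne0$, for
otherwise $w$ would be an eigenvector of $\Lambda$ orthogonal to $e$. So $w$ is
proportional to $\bigl(1/(\lambda_i-\mu)\bigr)_i$. Hence $B_0$ has distinct
eigenvalues, and its eigenvectors form a Cauchy matrix. All minors of a Cauchy
matrix are nonzero, so any $d$ of the $2d$ eigenlines of $A_0$ and $B_0$ are
independent.

If $s\ge k$, then $r\ge k$ and $\gamma=0$, and $(A_0,B_0,C_0)$ satisfies
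\eqref{eq:triple}. If $s<k$, then $s<d$. In this case we move rank one terms of
the spectral decompositions into $C_0$: we take $(k-r)_+$ terms from $A_0$ and
$d-1-s$ nonzero terms from $B_0$. The new matrices $A',B',C'$ satisfy
\[
 \rank A'=\min\{r,k\}-\gamma,\qquad \rank B'=s,\qquad
 \rank C'\le(k-r)_++d-s\le m.
\]
The last inequality follows from $d\le n-r$ if $r\ge k$, and from
$d\le k\le n-k$ if $r<k$. So
$(\Id_\gamma\oplus A',\,0_\gamma\oplus B',\,0_\gamma\oplus C')$ satisfies
\eqref{eq:triple}. In both cases the resulting $Q$ is regular, and its
$A$-lines and $B$-lines are among the $2d$ eigenlines above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
The ED degree follows from Theorem~\ref{thm:disc} applied to each factor that
is not a point. The ED critical points are real for generic real data, being
spectral projections of real symmetric matrices. The GD degree can be computed
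on any nonempty Euclidean open set of real points of $\pGr(k,n)$, as such a set
is Zariski dense.

Suppose $m=0$. Then $r\ge k$, $\gamma=(k-s)_+$ and $B=\Id_k-A$. Regular data
exist: take $B$ diagonal of rank $\min\{s,k\}$, with distinct nonzero entries
in $(0,1)$. For regular data $A$ is invertible, so the $A$-lines and the
$B$-lines are the same $k-\gamma$ independent lines. The two choices in
Lemma~\ref{lem:lines} must then be complementary, which leaves
$\binom{\min\{s,k\}}{\ell}$ possibilities.

Suppose $m\ge1$. The property in Lemma~\ref{lem:cauchy} persists for nearby
real data, because simple eigenlines vary continuously. There every choice in
Lemma~\ref{lem:lines} counts, so the GD degree is
\[
 \binom{\min\{r,k\}-\gamma}{j-\gamma}\binom{\min\{s,k\}}{\ell}.
\]
If $r\le n-k$, then $\gamma=0$. If $r>n-k$, then $s<k<r$, $k-\gamma=n-r$ and
$j-\gamma=n-r-\ell$. These give the two remaining formulae. Reality is part of
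Lemma~\ref{lem:lines}.
\end{proof}

\section{Special Lagrangian Planes}\label{sec:slag}

We finish with a model for Theorem~\ref{thm:infinite}, namely the Grassmannian
of special Lagrangian planes of Harvey and Lawson \cite{HL}. For a complex
symmetric $3\times3$ matrix $W$ with $\det W=1$, put
\[
 P_W=\frac12\begin{bmatrix}\Id_3+X&Y\\ Y&\Id_3-X\end{bmatrix},
 \qquad X=\frac{W+W^{-1}}2,\qquad Y=\frac{W-W^{-1}}{2i}.
\]
Since $XY=YX$ and $X^2+Y^2=\Id_3$, the map $W\mapsto P_W$ is a closed embedding
into $\pGr(3,6)$. Let $\M$ be its image. The group $\mathrm{SL}(3,\CC)$ acts
transitively on $\M$ by $W\mapsto gWg^\top$, so $\M$ is smooth and irreducible.
The point $P_W$ is real when $W$ is unitary. Such points include an orbit of
the Zariski dense subgroup $\mathrm{SU}(3)$, so $\M$ is a model.

Identify $\RR^6$ with $\CC^3$. For unitary $W$ we have $P_Wz=(z+W\bar z)/2$.
Thus $\mathrm{SU}(3)$ acts on $\M$ through orthogonal transformations of
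$\RR^6$.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $Q\in\pGr(3,6)$ be real. The imaginary part of the Hermitian product is a
skew form on the $3$-dimensional real space $\im Q$. So $\im Q$ has a real
orthonormal basis $q_1,q_2,q_3$ with $q_3$ in the kernel of this form. Triples
with equal Hermitian Gram matrices are unitarily equivalent. After applying an
element of $\mathrm{SU}(3)$, we may therefore assume
\[
 q_1=(\cos a,\,i\sin a,\,0),\qquad q_2=(-i\sin a,\,\cos a,\,0),\qquad
 q_3=(0,\,0,\,e^{i\psi}),
\]
with $|a|\le\pi/4$. Put $c=\cos2a$ and
$\delta=\det(q_1,q_2,q_3)=ce^{i\psi}$. Up to sign, $\delta$ depends only on the
original $Q$, and it does so continuously. We restrict to the data with
$0<|\mathrm{Im}\,\delta^2|<|\delta|^3$, that is, $0<|\sin2\psi|<c$. They form a
nonempty open set of real points, so it suffices to find infinitely many
critical points outside $\mathrm{cut}(Q)$ for each of them.

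For unitary $W$ we have
\[
 \tr(P_WQ)=\tfrac32+\tfrac12\,\mathrm{Re}\tr(WD),\qquad
 D=\textstyle\sum_h\bar q_h\bar q_h^{\top}=\diag(c,\,c,\,e^{-2i\psi}).
\]
The derivative in the direction $\xi\in\mathfrak{su}(3)$ is
$\mathrm{Re}\tr(\xi WD)$, and these directions span the tangent space of $\M$
over $\CC$. Hence $P_W$ is critical whenever the skew-Hermitian part of $WD$ is
a scalar matrix. This holds for
\[
 W=\diag(e^{i\alpha},\,-e^{-i\alpha},\,-1),\qquad
 \textrm{where } \alpha\in\RR \textrm{ and } c\sin\alpha=\sin2\psi.
\]
The image of $P_W$ has the orthonormal basis $e^{i\alpha/2}e_1$,
$ie^{-i\alpha/2}e_2$, $ie_3$. Its real inner products with $q_1,q_2,q_3$ form
the matrix
\[
 \begin{bmatrix}
  \cos a\cos\frac\alpha2&-\sin a\sin\frac\alpha2&0\\[2pt]
  \sin a\cos\frac\alpha2&\phantom{-}\cos a\sin\frac\alpha2&0\\[2pt]
  0&0&\sin\psi
 \end{bmatrix}.
\]
Its determinant is $\frac12\sin\alpha\sin\psi\ne0$, so
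$P_W\notin\mathrm{cut}(Q)$.

The real rotations of the first two coordinates of $\CC^3$ lie in
$\mathrm{SU}(3)$ and fix $Q$. They therefore carry $P_W$ to critical points
outside $\mathrm{cut}(Q)$. Since $|\sin\alpha|<1$, the first two diagonal
entries of $W$ differ, and the orbit of $P_W$ is a circle.
\end{proof}

\subsubsection*{AI Usage}
This note was written by an AI model. None of its proofs relies on a computer
calculation.

\begin{thebibliography}{99}

\bibitem{BR} R.~Bhatia and P.~Rosenthal.
How and why to solve the operator equation $AX-XB=Y$.
\emph{Bull. London Math. Soc.}, 29:1--21, 1997.

\bibitem{BNS} J.~R. Bunch, C.~P. Nielsen, and D.~C. Sorensen.
Rank-one modification of the symmetric eigenproblem.
\emph{Numer. Math.}, 31:31--48, 1978.

\bibitem{DFRS} K.~Devriendt, H.~Friedman, B.~Reinke, and B.~Sturmfels.
The two lives of the Grassmannian.
\emph{Acta Univ. Sapientiae Math.}, 17(1):Paper No.~8, 2025.

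\bibitem{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, and
R.~R. Thomas. The Euclidean distance degree of an algebraic variety.
\emph{Found. Comput. Math.}, 16(1):99--149, 2016.

\bibitem{FH} H.~Friedman and S.~Ho\c{s}ten.
Grassmann and flag varieties in linear algebra, optimization, and statistics:
an algebraic perspective. \emph{Adv. in Appl. Math.}, 180:Paper No.~103130, 2026.

\bibitem{FHR} H.~Friedman, S.~Ho\c{s}ten, and A.~Rosana.
Euclidean distance optimization within the Grassmannian, 2026.
arXiv:\texttt{2610.02018}.

\bibitem{FRS} H.~Friedman, A.~Rosana, and B.~Sturmfels.
Distance optimization in the Grassmannian of lines, 2026.
arXiv:\texttt{2601.22843}.

\bibitem{Gan} F.~R. Gantmacher.
\emph{The Theory of Matrices}. Chelsea Publishing, New York, 1959.

\bibitem{HL} R.~Harvey and H.~B. Lawson, Jr.
Calibrated geometries. \emph{Acta Math.}, 148:47--157, 1982.

\bibitem{LLY} Z.~Lai, L.-H. Lim, and K.~Ye.
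Euclidean distance degree in manifold optimization.
\emph{SIAM J. Optim.}, 35(4):2402--2422, 2025.

\bibitem{LR} A.~Lerario and A.~Rosana.
The Grassmann distance complexity, 2024. arXiv:\texttt{2411.16589}.

\bibitem{Zem} J.~Zem\'anek.
Idempotents in Banach algebras.
\emph{Bull. London Math. Soc.}, 11:177--183, 1979.

\end{thebibliography}
\end{document}
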